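\documentclass[aps,twocolumn,prl,tightenlines,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{times}

\begin{document}
\title{Critical Phase for Transport of Ultra-Cold Fermions in 1D Optical Lattices with Artificial Gauge Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the quasi-steady-state current produced by ramping the Peierls phase of a one-dimensional lattice has a sharp stability threshold when the fermions interact weakly. We treat the exact dynamics of the infinite Hubbard chain with interaction $U$, Fermi momentum $k_F$, and final phase $\phi_m$. If $|\sin\phi_m|<|\cos k_F|$, the current stays within $O(U^2)$ of its non-interacting value for all times, and this order is optimal. If $|\sin\phi_m|>|\cos k_F|$, initial perturbations that vanish as a power of $U$ can change the current by a finite amount within a time of order $|U|^{-1}\ln(1/|U|)$. At half filling they can reverse it. The instability is caused by pairing near momentum $\pi$, for either sign of $U$. To establish it we prove that the chain follows time-dependent BCS theory on this time scale, with no mean-field scaling of the interaction.
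\end{abstract}

\maketitle

Optical lattices with a tunable complex tunneling coefficient \cite{JG,Struck} make it possible to set an isolated atomic cloud in motion by changing a single phase. Chien and Di Ventra \cite{CD} found numerically that a uniform ramp of this phase gives non-interacting fermions a quasi-steady-state current (QSSC) whose value is independent of the shape of the ramp. They also found that the QSSC survives onsite interactions in the Hartree-Fock approximation. Since the current does not commute with the interaction, this leaves open whether it survives in the exact dynamics.

Later simulations followed the current over finite times for interacting bosons \cite{Peotta} and spinless fermions \cite{NMO}. For the Hubbard chain, conservation laws bound the linear Drude weight \cite{ZNP}, and nonlinear Drude weights have been computed \cite{IK}. These quantities describe an expansion around zero phase. The closest earlier work is the kinetic theory of F\"urst, Mendl, and Spohn \cite{FMS}. They showed that the only nontrivial two-body collisions involve momenta $p$ and $\pi-p$, and that the Boltzmann equation conserves $n(p)-n(\pi-p)$. Our threshold is the point where those collisions become available, but their equation is not proved to describe the chain. Instabilities of moving paired superfluids are known in mean-field theory \cite{BP}. The rigorous derivations of fermionic mean-field dynamics in Refs.~\cite{BPS,FPS,MPS} require a mean-field or high-density limit. Here we work at fixed density and finite phase, and control the exact dynamics.

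We prove the following. {\it i)} Below a critical phase the QSSC lasts forever, with a correction of order $U^2$. {\it ii)} This estimate is uniform in the duration of a ramp that stays below the critical phase. {\it iii)} Above the critical phase the QSSC is unstable, and at half filling an arbitrarily small perturbation can reverse it as $U\to0$. {\it iv)} Time-dependent BCS theory is asymptotically exact up to the time at which this happens. {\it v)} Above the critical phase the $O(U^2)$ estimate fails even for the unperturbed Fermi sea. {\it vi)} The stable QSSC tolerates a small temperature and an interacting initial state.

We consider the two-component model of Ref.~\cite{CD}, with $\hbar$ and the tunneling amplitude set to one:
\begin{align}
H(\phi)&=-\sum_{j,\sigma}[e^{i\phi}c^\dagger_{j\sigma}c_{j+1,\sigma}+H.c.]+UV,\label{eq:H}\\
V&=\sum_jV_j=\sum_j(n_{j\uparrow}-\tfrac12)(n_{j\downarrow}-\tfrac12).\nonumber
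\end{align}
We assume $|U|\le1$. The ramp $\phi(t)$ is continuous and piecewise smooth, starts at $0$, and equals $\phi_m$ for $t\ge t_\phi$. The chain is infinite, and the initial state is translation invariant with mean filling $k_F/\pi$ per species, $0<k_F<\pi$. The regime of Ref.~\cite{CD} before the revival time is included \cite{open_note}. Constants $C$ may change from line to line but never depend on $U$, $t$, or the state.

Write $\int_k=\int_{-\pi}^{\pi}dk/2\pi$, and let $n(k,t)$ be the spin-averaged momentum distribution. The current per species is $I=\int_k2\sin(k+\phi)\,n$. For the Fermi sea, whose distribution $n_F$ is the indicator of $|k|<k_F$, it equals
\begin{equation}
I_0(\phi)=\frac2\pi\sin k_F\sin\phi .
\end{equation}
This is the QSSC at $U=0$. We set $\delta n=n-n_F$ and $\xi(k)=\cos k_F-\cos k$, and define
\begin{equation}
\mathcal E=\int_k\xi\,\delta n=\int_k|\xi||\delta n|,\qquad \Pi=\int_k\sin k\,\delta n .
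\end{equation}
Since $\int_k\delta n=0$, we have exactly
\begin{equation}\label{eq:IdI}
I-I_0=2\Pi\cos\phi-2\mathcal E\sin\phi .
\end{equation}
The initial distance from the Fermi sea is measured by $\varepsilon=\mathcal E(0)+|I(0)|$.

Our first result is that \textit{if $|\sin\phi_m|<|\cos k_F|$, then}
\begin{equation}\label{eq:stable}
\sup_{t\ge0}\,|I(t)-I_0(\phi(t))|\le C(U^2+\varepsilon).
\end{equation}
Here $C$ depends on $k_F$, $\phi_m$, and $t_\phi$. \textit{If the whole ramp obeys $|\phi(t)|\le\phi_1<\phi_c\equiv|\pi/2-k_F|$, then $C$ depends only on $k_F$, $\phi_1$, and $\int|\dot\phi|\,dt$.} In particular, the ramp may be arbitrarily fast or slow. The proof uses the energy-Casimir idea from fluid mechanics \cite{HMRW}: we find a conserved quantity that the moving Fermi sea nearly minimizes.

We first show that $\mathcal E$ controls local observables. Let $O$ be a local operator that conserves particle number, and let $\delta\langle O\rangle$ be its expectation minus its value in the Fermi sea. Then every translation-invariant state satisfies
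\begin{equation}\label{eq:local}
|\delta\langle O\rangle|\le C_O\sqrt{\mathcal E}.
\end{equation}
To see this, write $c_{j\sigma}=a_{j\sigma}+b^\dagger_{j\sigma}$, where $a$ contains the momenta outside the sea and $b^\dagger$ those inside. Let $\alpha$ denote any of the annihilators $a,b$. The zeros of $\xi$ are simple, so $\int_k|\delta n|\le C\eta+\mathcal E/\eta$ for every $\eta>0$. Hence $\langle\alpha^\dagger\alpha\rangle\le C\sqrt{\mathcal E}$.

Now normal order $O$. By the Schwarz inequality, a monomial containing both a creator and an annihilator contributes at most $C\sqrt{\mathcal E}$. The terms $ba$ and their adjoints have zero expectation, because the two-point function is diagonal in $k$. Up to adjoints, only products of four or more annihilators remain. Split each of the last three factors into shells $2^{-r}<|\xi|\le2^{1-r}$, $r\ge0$. The pieces obey $\|\alpha^{(r)}\|\le C2^{-r/2}$ and $\langle\alpha^{(r)\dagger}\alpha^{(r)}\rangle\le C2^r\mathcal E$. Anticommute the piece with the smallest $r$ to the right and apply the Schwarz inequality again. The total is at most $C\sqrt{\mathcal E}\sum_{r_1\le r_2\le r_3}2^{(r_1-r_2-r_3)/2}$. This sum converges, which proves Eq.~\eqref{eq:local}.

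We next use the local charges of the Hubbard chain \cite{Shastry}, in the form established by Fukai \cite{Fukai}. For every $r\ge1$, $H(0)$ commutes with the sum of translates of a number-conserving operator on $r+1$ adjacent sites. This charge is a polynomial in $U$. At $U=0$ it is proportional to $\sum_{p,\sigma}\cos(rp)\,n_{p\sigma}$ for odd $r$ and to $\sum_{p,\sigma}\sin(rp)\,n_{p\sigma}$ for even $r$. The substitution $c_j\to e^{i\phi j}c_j$ gives charges of $H(\phi)$, with $p=k+\phi$. Including the particle number, we obtain a conserved density $q_g$ for every real function
\begin{equation}\label{eq:class}
g(p)=\text{const}+\cos p\;P(\sin p)
\end{equation}
with $P$ a polynomial. By Eq.~\eqref{eq:local},
\begin{equation}\label{eq:q}
\delta\langle q_g\rangle=\int_kg(k+\phi)\,\delta n+O(|U|\sqrt{\mathcal E}).
\end{equation}
If $g$ depends smoothly on $\phi$ and has bounded degree, the same relation holds for $\partial_\phi q_g$, with $g(k+\phi)$ replaced by its total $\phi$ derivative.

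The key step is to find a function of the form \eqref{eq:class} that is comparable to $\xi$. Put $c_F=\cos k_F$, $s=\sin\phi$, $u=\sin p$, and $D=c_F-su$. \textit{The condition $|s|<|c_F|$ says exactly that $D$ has no zero for $|u|\le1$.} We have $\xi=D-\cos\phi\cos p$. With $\tilde\xi=D+\cos\phi\cos p$, the product
\[
R=\xi\tilde\xi=u^2-2c_Fsu+c_F^2-\cos^2\phi
\]
is a polynomial in $u$. For an integer $d\ge1$, define $z=su/c_F$ and $B=z^ds^2/[(c_F^2-s^2)\cos^2\phi]$. Multiplying out shows that
\[
P\equiv\frac{1-RB}{D}=\frac1{c_F}\sum_{r=0}^{d-1}z^r+\frac{z^d(c_F\cos2\phi+su)}{(c_F^2-s^2)\cos^2\phi},
\]
so $P$ is a polynomial in $u$ that is smooth in $\phi$. The function
\begin{align}
F&=\mathrm{sgn}(c_F)\,[1-\cos\phi\cos p\;P]\nonumber\\
&=\xi\,\frac{1+\tilde\xi B\cos\phi\cos p}{|D|}\label{eq:F}
\end{align}
therefore has the form \eqref{eq:class}. Since $|z|\le|s/c_F|<1$, we can choose $d$ so that $|\tilde\xi B|\le1/2$. Then $F/\xi$ lies between two positive constants. All of this is uniform on compact sets of phases with $|s|<|c_F|$.

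We need one more charge. At the Fermi points $p_\pm=\phi\pm k_F$ we have $\cos p_+\cos p_-=c_F^2-s^2\ne0$. The vectors $(\cos p_\pm,\sin2p_\pm)$ are therefore distinct. So there is a combination $G$ of $1$, $\cos p$, and $\sin2p$, smooth in $\phi$, with $G(p_\pm)=\pm\sin k_F$. As functions of $k$, both $F$ and $G-\sin k$ vanish at $\pm k_F$ for every $\phi$. Their $\phi$ derivatives at fixed $k$ vanish there too, so all four functions are bounded by $C|\xi|$.

Let $X=\delta\langle q_F\rangle+C_1U^2$ and $Z=\delta\langle q_G\rangle$, with $C_1$ large. These quantities change only through their explicit dependence on $\phi$. Equation \eqref{eq:q} and $2|U|\sqrt{\mathcal E}\le\eta\mathcal E+U^2/\eta$ give
\begin{gather}
C^{-1}(\mathcal E+U^2)\le X\le C(\mathcal E+U^2),\nonumber\\
|Z-\Pi|\le CX,\qquad|\dot X|+|\dot Z|\le C|\dot\phi|X .\label{eq:Lyap}
\end{gather}
If $|\phi(t)|\le\phi_1$ throughout, Gronwall's inequality yields $\mathcal E+|\Pi|\le C(U^2+\varepsilon)$ at all times. Equation \eqref{eq:IdI} then gives Eq.~\eqref{eq:stable} with the stated dependence of $C$.

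For a general ramp, note that the one-body operators measuring $\mathcal E$ and $\Pi$ commute with the hopping term. Their commutators with $V$ have zero expectation in the Fermi sea. Equation \eqref{eq:local} thus gives $|\dot{\mathcal E}|+|\dot\Pi|\le C|U|\sqrt{\mathcal E}\le C(\mathcal E+U^2)$. We integrate this up to $t_\phi$ and use Eq.~\eqref{eq:Lyap} afterwards. This proves {\it i)} and {\it ii)}.

We now turn to the other side of the threshold. \textit{If $|\sin\phi_m|>|\cos k_F|$, there are constants $\Delta I,\kappa>0$ with the following property. For a given ramp and every sufficiently small $U\ne0$, there is an initial state with $\varepsilon\le|U|^\kappa$ such that}
\begin{equation}\label{eq:unstable}
\mathrm{sgn}(I_0)\,I(t_*)\le|I_0|-\Delta I
\end{equation}
\textit{at a time $t_*\le C|U|^{-1}\ln(1/|U|)$.} Here $I_0=I_0(\phi_m)$. \textit{At half filling, $\Delta I$ can be any positive number smaller than $2|I_0|$.} By reflection symmetry it suffices to take $0<\phi_m<\pi$.

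To expose the mechanism we pass to an effective model of Anderson pseudospins \cite{Anderson}, built from pairs with total momentum close to that of Yang's $\eta$ pairs \cite{Yang}. Fix $K>0$, to be chosen below. Define a small angle $\theta$ by $\sin\theta=KU/4$, and set $\lambda=\phi_m-\pi/2-\theta$ and
\[
\Psi_j=(e^{i\lambda j}c_{j\uparrow},\;e^{-i\lambda j}c^\dagger_{j\downarrow})^T .
\]
Let $l$ be the momentum of $\Psi$, and from now on let $u=\cos l$. Up to a constant, we have exactly
\begin{align}
H(\phi_m)&=\cos\theta\;H_0+UW,\quad H_0=\int_l2\sin l\;\Psi_l^\dagger\Psi_l,\nonumber\\
W&=V+\frac K2\int_lu\,\Psi^\dagger_l\sigma^z\Psi_l,\label{eq:HPsi}
\end{align}
where $V_j=-(\Psi^\dagger_{j1}\Psi_{j1}-\frac12)(\Psi^\dagger_{j2}\Psi_{j2}-\frac12)$.

A translation-invariant Slater determinant of the $\Psi$ fermions is specified by $2\times2$ projectors $\Gamma(l)=\Gamma_0(l)+\mathbf m(l)\cdot\boldsymbol\sigma/2$. Its filling per species is $(1+\int_lm^z)/2$, and its current is $\int_lu\,m^z+O(U)$. Up to a scalar, the Hartree-Fock Hamiltonian of $W$ is $h=(\mathbf M+Ku\hat{\mathbf z})\cdot\boldsymbol\sigma/2$, where $\mathbf M=\int_l\mathbf m$. In the slow time $\tau=U(t-t_*)$, the equation $i\partial_\tau\Gamma=[h,\Gamma]$ becomes
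\begin{equation}\label{eq:BCS}
\partial_\tau\mathbf m=(\mathbf M+Ku\hat{\mathbf z})\times\mathbf m .
\end{equation}
In terms of the original atoms this is the time-dependent BCS equation, with pairing amplitude $M^+=M^x+iM^y$.

Up to a momentum shift $\theta=O(U)$, the moving Fermi sea has $\mathbf m=m_0\hat{\mathbf z}$, where
\[
m_0(l)=\begin{cases}+1,&|l|<l_+,\\-1,&|l|>\pi-l_-,\\0,&\text{otherwise}.\end{cases}
\]
Here $l_+=k_F-|\phi_m-\pi/2|$ and $l_-=\pi-k_F-|\phi_m-\pi/2|$. The first window consists of filled pairs $(p,\pi-p)$ and the second of empty pairs. Both widths are positive exactly when $\sin\phi_m>|\cos k_F|$. The resulting sign change of $m_0$ plays the role of Penrose's instability criterion for plasmas \cite{Penrose}.

Consider $\int_lm_0/[(u-x)^2+y^2]$ for small $y>0$. It is positive at a fixed $x$ inside the range of $u$ of the first window, and negative at one inside that of the second. Choose $x$ so that it vanishes, and set
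\begin{equation}\label{eq:K}
K=\int_l\frac{m_0\,(u-x)}{(u-x)^2+y^2}.
\end{equation}
We may replace $x$ in the numerator by $\cos l_+$ without changing the integral. The integrand is then nonnegative, so $K>0$. Define $\gamma=Ky$, $\nu=K(u-x)$, and $A=m_0/(\nu^2+\gamma^2)$. Then $\int_lA=0$ and $\int_lA\nu=1$.

Equation \eqref{eq:BCS} now has a soliton of the type found by Barankov, Levitov, and Spivak \cite{BLS}:
\begin{align}
m^+&=e^{i(M^z+Kx)\tau}A\,(\nu\Delta-i\Delta'),\nonumber\\
m^z&=m_0-\tfrac12A\Delta^2,\qquad\Delta=2\gamma\,\mathrm{sech}\,\gamma\tau .\label{eq:soliton}
\end{align}
Indeed, the two integrals just obtained give $M^z=\int_lm_0$ and $M^+=e^{i(M^z+Kx)\tau}\Delta$. The equation of motion then reduces to $\Delta''=\gamma^2\Delta-\Delta^3/2$, which $\Delta$ satisfies. Also $|\mathbf m|=|m_0|$, so $\Gamma$ is a projector if we keep the $\Gamma_0$ of the sea. The soliton approaches the sea as $\tau\to\pm\infty$, while at its center
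\begin{equation}\label{eq:drop}
\int_lu\,m^z(l,0)=I_0-2Ky^2 .
\end{equation}
At half filling $l_+=l_-$, so $x=0$ works for every $y>0$. Equation \eqref{eq:K} then shows that $2Ky^2\to2I_0$ as $y\to\infty$.

It remains to justify the effective model. Let $\Gamma(l,\tau)$ be any projector-valued solution of Eq.~\eqref{eq:BCS}. Suppose that at $t=t_\phi$ the state is the corresponding Slater determinant, and let $\Gamma^U(l,t)$ be its exact one-body density matrix at later times. The density of excitations above the mean-field state is
\[
\rho=\int_l\mathrm{tr}[(1-\Gamma)\Gamma^U+\Gamma(1-\Gamma^U)]\ge\int_l\mathrm{tr}(\Gamma^U-\Gamma)^2 .
\]
We claim that \textit{for small $U$ and all $t\ge t_\phi$,}
\begin{equation}\label{eq:MF}
\rho(t)\le C|U|^{1/7}e^{C|U|(t-t_\phi)},
\end{equation}
\textit{where $C$ depends only on $K$.} Counting excitations is the method of Ref.~\cite{BPS}. The new difficulty is that $V$ is not small when time is measured in units of $1/U$.

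Decompose $\Psi=a+b^\dagger$, now with $a=(1-\Gamma)\Psi$ and $b^\dagger=\Gamma\Psi$. Each component $\alpha_j$ of $a_j$ or $b_j$ has $\|\alpha_j\|\le1$ and $\langle\alpha_j^\dagger\alpha_j\rangle\le\rho$. The excitation number $\mathcal N=\sum_j(a_j^\dagger a_j+b^\dagger_jb_j)$ commutes with $H_0$. After $W$ is normal ordered with respect to $a,b$, its quadratic part is $h$, whose contribution to $\dot\rho$ cancels the explicit time dependence of $\mathcal N$. Translation invariance then gives \cite{reg_note}
\[
\dot\rho=U\langle i[\,{:}V_0{:}\,,\mathcal N]\rangle ,
\]
where ${:}V_0{:}$ is the quartic part of $V_0$. Monomials with both a creator and an annihilator contribute at most $C|U|\rho$. The remaining terms are $U$ times the value at $j_1=\dots=j_4=0$ of
\[
\mathcal W(j_1,\dots,j_4;t)=\langle\alpha^1_{j_1}\alpha^2_{j_2}\alpha^3_{j_3}\alpha^4_{j_4}\rangle
\]
and of its complex conjugate, with bounded coefficients.

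Let $S_r$ raise $j_r$ by one, so that $S_1S_2S_3S_4\mathcal W=\mathcal W$. We have $i[H_0,\Psi_j]=\Psi_{j-1}-\Psi_{j+1}$. The coefficients are real, so both $a$ and $b$ obey the same equation. Moreover $[W,\alpha_j]$ and $\partial_\tau\alpha_j$ are bounded \cite{reg_note}. Therefore, uniformly in the positions,
\[
\partial_t\mathcal W=-\cos\theta\sum_{r=1}^4(S_r-S_r^{-1})\mathcal W+O(U).
\]
Put $T_1=S_1S_2$, $T_2=S_1S_3$, and $T_3=S_2S_3$. Expanding the left side shows that, on translation-invariant functions,
\begin{equation}\label{eq:factor}
\prod_{r=1}^3(1-T_r)=S_1S_2S_3\sum_{r=1}^4(S_r-S_r^{-1}).
\end{equation}
This is the real-space form of the factorized energy-conservation condition of Ref.~\cite{FMS}.

For an integer $L$, introduce the averages $\Lambda_r=L^{-1}\sum_{j=0}^{L-1}T_r^j$. Each $1-\Lambda_r$ equals $1-T_r$ times a polynomial in $T_r$ with nonnegative coefficients whose sum is at most $L$. The last two equations imply
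\begin{equation}\label{eq:nonres}
\prod_{r=1}^3(1-\Lambda_r)\,\mathcal W=\partial_tY+O(|U|L^3),\quad|Y|\le CL^3 .
\end{equation}
The rest of $\mathcal W$ is
\[
[\Lambda_1+(1-\Lambda_1)\Lambda_2+(1-\Lambda_1)(1-\Lambda_2)\Lambda_3]\,\mathcal W,
\]
which is at most $7\max_r\sup|\Lambda_r\mathcal W|$.

All the $\alpha$ anticommute, so $\Lambda_r\mathcal W=\pm\langle\mathcal B\alpha\alpha'\rangle$, where $\mathcal B$ is the average of $L$ consecutive translates of a product of two annihilators. The triangle inequality gives $\langle\mathcal B^\dagger\mathcal B\rangle\le\rho$. The commutator of one translate with the adjoint of another is bounded in norm by the sum of the moduli of four anticommutators. As a function of the separation, each of these has $\ell^2$ norm at most one. Thus $\|[\mathcal B,\mathcal B^\dagger]\|\le4L^{-1/2}$, and
\[
|\Lambda_r\mathcal W|\le\sqrt{\rho\,\langle\mathcal B\mathcal B^\dagger\rangle}\le\rho+2L^{-1/2}.
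\]
We insert this and Eq.~\eqref{eq:nonres} into $\dot\rho$ and integrate from $\rho(t_\phi)=0$:
\begin{align*}
\rho(t)\le{}&C|U|\int_{t_\phi}^t\rho\,dt'\\
&+C[1+|U|(t-t_\phi)](L^{-1/2}+|U|L^3).
\end{align*}
Choosing $L=\lceil|U|^{-2/7}\rceil$ and applying Gronwall's inequality proves Eq.~\eqref{eq:MF}, which is {\it iv)}.

To obtain {\it iii)}, set $t_*=t_\phi+\beta|U|^{-1}\ln(1/|U|)$, and prescribe the soliton \eqref{eq:soliton} as the state at $t_\phi$. For small $\beta>0$, Eq.~\eqref{eq:MF} gives $\rho(t_*)\to0$ as $U\to0$. Hence $I(t_*)\to I_0-2Ky^2$ by Eq.~\eqref{eq:drop}, and Eq.~\eqref{eq:unstable} holds for any $\Delta I<2Ky^2$.

This state has filling $k_F/\pi$, and $\int_k|\delta n(t_\phi)|\le C(|U|^{2\gamma\beta}+|U|)$. A lattice translation acts on it as a global phase rotation of the atoms. Averaging over that rotation makes it translation invariant and does not change $n(k,t)$. We define the initial state by evolving this average backward through the ramp, which changes $\mathcal E$ and $\Pi$ by at most $C|U|t_\phi$. Then $\varepsilon\le|U|^\kappa$ for any $\kappa<\min(1,2\gamma\beta)$ and small $U$, as required.

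One may ask whether the threshold is also visible without a perturbation. Take the exact Fermi sea and a sudden change of phase. At fixed $t$, the Dyson expansion gives $I=I_0+U^2I_2(t)+O(U^3)$. In terms of $l=p-\pi/2$,
\begin{align*}
I_2={}&\int_{l_1,l_2,l_3}\chi\;\frac{4\sin^2(\Omega t/2)}{\Omega^2}\\
&\times(\cos l_3+\cos l_4-\cos l_1-\cos l_2).
\end{align*}
Here $l_4=l_1+l_2-l_3$, $\Omega$ is the change in kinetic energy, and $\chi$ is the indicator that $l_1,l_2$ are occupied and $l_3,l_4$ are empty. Substitute $l_{1,2}=q\pm w$ and $l_{3,4}=q\pm w'$, with $|q|<\pi/2$ and Jacobian $2$. With $v=\sin q$ and $\eta=\cos w'-\cos w$ we have $\Omega=4v\eta$, so
\[
I_2=\frac1{2\pi}\int_{w,w'}\int_{-1}^1dv\,\chi\,\frac{\sin^2(2t\eta v)}{\eta v^2}.
\]
The inner integral divided by $t$ is bounded by $2\pi$ and tends almost everywhere to $2\pi\,\mathrm{sgn}(\eta)\chi|_{v=0}$. Above the threshold, $\chi|_{v=0}$ restricts $w$ to the filled window and $w'$ to the empty one, so $\eta<0$. Dominated convergence gives the golden-rule rate
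\begin{equation}
\lim_{t\to\infty}\lim_{U\to0}\frac{I(t)-I_0}{U^2t}=-\frac{l_+l_-}{\pi^2}.
\end{equation}
Thus $\sup_t|I-I_0|/U^2$ diverges as $U\to0$, which is {\it v)}.

The same setting shows that the order $U^2$ in Eq.~\eqref{eq:stable} cannot be improved. A double commutator with $V$ multiplies $c^\dagger_{j\uparrow}c_{j+1,\uparrow}$ by $(n_{j\downarrow}-n_{j+1,\downarrow})^2$. Hence $I_2''(0)=-I_0\langle(n_{j\downarrow}-n_{j+1,\downarrow})^2\rangle$, which is nonzero whenever $I_0\ne0$.

Equation \eqref{eq:stable} also covers imperfect preparations, which gives {\it vi)}. A non-interacting thermal state at temperature $T$ has $I(0)=0$ and $\mathcal E(0)=O(T^2)$ by the Sommerfeld expansion. Its current therefore stays within $O(U^2+T^2)$ of $I_0$ forever. For a reflection-symmetric interacting ground state at the given filling, the variational principle gives $4\mathcal E+U\delta\langle V_0\rangle\le0$. Equation \eqref{eq:local} then implies $\varepsilon\le CU^2$, so the error is again $O(U^2)$.

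Several questions remain open. We have not proved a loss of order one for the unperturbed sea, although we expect quantum fluctuations to supply the pairing seed. We have not treated the threshold itself or a harmonic trap. The constants are not optimized, so the results are informative at weak coupling and make no quantitative prediction at $U=1$.

In summary, phase-induced transport in the weakly interacting Hubbard chain has a critical current $|\sin2k_F|/\pi$ per species, reached at $\phi_c=|\pi/2-k_F|$. Below it the QSSC is permanent, and above it the QSSC is unstable. At quarter filling $\phi_c=\pi/4$, while at half filling $\phi_c=0$. The interacting example of Ref.~\cite{CD} is half filled and so lies on the unstable side, where a mean-field treatment without a pairing amplitude misses the instability. The threshold could be tested by varying the filling and the final phase in existing lattices with tunable Peierls phases.

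\begin{thebibliography}{99}
\bibitem{reg_note} No smoothness of $\Gamma$ in $l$ is needed. For a one-body operator $\mathcal O$ of finite range with symbol $O(l)$, translation invariance gives $\partial_t\int_l\mathrm{tr}(O\Gamma^U)=U\langle i[W_0,\mathcal O]\rangle$, where $W_0$ is the density of $W$. Both sides of the time-integrated identity are continuous in $O\in L^2$, so it extends to $O=1-2\Gamma$. Next, for fixed $\sigma$ the operators $c_{j\sigma}(2n_{j\bar\sigma}-1)$ obey canonical anticommutation relations. Hence $\|[V,\sum_jg_jc_{j\sigma}]\|\le\|g\|_{\ell^2}/2$, which bounds $[W,\alpha_j]$. Finally, $|\partial_\tau\mathbf m|\le1+K$ bounds $\partial_\tau\alpha_j$.
\end{thebibliography}

\end{document}
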